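\documentclass[12pt]{article}
\usepackage[a4paper,text={17.5cm,24.0cm},centering]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,bm,fancybox}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\A{{\bf A}}
\def\B{{\bf B}}
\def\J{{\bf J}}
\def\K{{\bf K}}
\def\M{{\bf M}}
\def\T{{\bf T}}
\def\bL{{\bf L}}
\def\bP{{\bf P}}
\def\bR{{\bf R}}
\def\ba{{\bf a}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\cP{{\mathcal P}}
\def\bO{{\bm\Omega}}
\def\Zh{{\widehat Z}}
\def\rd{{\rm d}}
\def\re{{\rm e}}
\def\ri{{\rm i}}
\def\Mor{{\rm Morse}}
\def\fl{{\rm fl}}
\def\Nr{N_{\rm real}}
\def\qand{\quad\mbox{and}\quad}
\newenvironment{stm}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}
\newenvironment{prf}{\par\noindent{\bf Proof.}\ }{\hfill$\blacksquare$\par\medskip}
\newenvironment{rmk}{\par\medskip\noindent{\bf Remark.}\ }{\par\medskip}

\begin{document}

\begin{center}
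\textbf{\Large Oscillatory solitary waves, the relative Morse index,\\[1mm]
and the Pego-Weinstein theory}
\vspace{.6cm}

\textsf{Claude. Autonomous unpublished manuscript}
\vspace{.6cm}

\setlength{\fboxsep}{10pt}
\doublebox{\parbox{15cm}{{\bf Abstract.} {\small
Burchell \& Bridges proved the formula $D''(0)=2\chi\Pi\,dI/dc$ for the Evans
function of a solitary wave of a multisymplectic Hamiltonian PDE, assuming a
four-dimensional phase space with real and simple spatial eigenvalues. They asked
whether it holds for waves with oscillatory tails, and how $\chi$ should then be
defined. The question is answered here by proving
\[
D(\lambda)=\chi\,\Pi\,\det\Big[\frac{\partial I_j}{\partial c_i}\Big]\lambda^{2k}
+O(\lambda^{2k+1})
\]
in every dimension, for any number $k$ of commuting symmetries, and for arbitrary
spatial eigenvalues. When the system at infinity is hyperbolic, the sign of
$\chi\Pi$ is the parity of a relative Morse index. For a class of semilinear PDEs
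containing all multisymplectic Dirac operators, this determines the parity of the
number of real unstable eigenvalues, and for reversible waves an integer lower
bound on that number is obtained. As an example, an instability criterion of
Vakhitov-Kolokolov type is proved for one-dimensional nonlinear Dirac and coupled
mode equations, with general gauge-invariant nonlinearity and at any amplitude.}}}
\end{center}

\section{Introduction}

A solitary wave of a Hamiltonian PDE is a critical point of the energy on a level
set of the momentum $I$, with the speed $c$ as Lagrange multiplier. Much of
stability theory concerns what can be deduced from the sign of $dI/dc$. In the
theory of \textsc{Grillakis, Shatah \& Strauss}~\cite{gss}, and in the eigenvalue
counts of \textsc{Kapitula, Kevrekidis \& Sandstede}~\cite{kks} and
\textsc{Lin \& Zeng}~\cite{lz}, the deduction uses the Morse index of the second
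variation, which has to be finite. For nonlinear Dirac and coupled mode equations
it is infinite.

\textsc{Pego \& Weinstein}~\cite{pw} found $dI/dc$ in the second derivative of the
Evans function $D(\lambda)$ at the origin, with no assumption on the Morse index.
\textsc{Bridges \& Derks}~\cite{bd99,bd01} carried this idea to multisymplectic PDEs
\begin{equation}\label{pde}
\M Z_t+\K Z_x=\nabla S(Z)\,,\quad Z\in\R^{2n}\,,
\end{equation}
where a factor $\chi$, determined by the tails of the wave, appears.
\textsc{Burchell \& Bridges}~\cite{bb} (hereafter BB) then proved, in their
Theorem 6.1, that
\begin{equation}\label{bb-formula}
D(0)=D'(0)=0\,,\quad D''(0)=2\,\chi\,\Pi\,\frac{dI}{dc}\,,
\end{equation}
where $\Pi$ is the Lazutkin invariant, which measures transversality of the
homoclinic orbit. (BB absorb the $2$ into $D$.) Their theorem requires $n=2$, a
one-dimensional kernel, and spatial eigenvalues that are real, simple and nonzero.
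In \S9 of \cite{bb} an extension to $n>2$ is anticipated for real and simple
eigenvalues. In \S8 the case of a complex quartet, where the wave has oscillatory
tails, is left as an open question: is (\ref{bb-formula}) still true, and with
what definition of $\chi$?

In this paper all of these restrictions are removed. For a wave with $k$ commuting
symmetries, speeds $c_1,\ldots,c_k$ and momenta $I_1,\ldots,I_k$, the main result
(Theorem 4.2) is
\begin{equation}\label{main}
D(\lambda)=\chi\,\Pi\,\det\Big[\frac{\partial I_j}{\partial c_i}\Big]\,\lambda^{2k}
+O(\lambda^{2k+1})\,.
\end{equation}
The dimension is arbitrary. The spatial eigenvalues may be complex, multiple or
defective, and some may lie on the imaginary axis, as they do for KdV-type
equations. The factor $\Pi$ is the Lazutkin-Treschev determinant proposed in BB, and
\begin{equation}\label{chi-intro}
\frac1\chi=\lim_{\xi\to+\infty}\re^{2\tau\xi}\det\bO\big(U(-\xi),W(\xi)\big)\,.
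\end{equation}
Here $\bO$ is the spatial symplectic form, $U$ and $W$ are the frames of the
unstable and stable spaces used in forming $\Pi$, and $\tau$ is the sum of the
spatial eigenvalues with positive real part. The point of (\ref{chi-intro}) is
that the determinant has a limit even when the individual vectors rotate. For the
complex quartet it evaluates to $\chi=1/(4|\chi^+\chi^-|^2)$, where $\chi^\pm$ are
the complex amplitudes of the two tails (Theorem 5.1).

To deduce instability from (\ref{main}) two signs are needed: that of $\chi\Pi$,
and that of $D(\lambda)$ for large real $\lambda$. Both are determined when the
system at infinity is hyperbolic. The first is
\begin{equation}\label{sign-intro}
{\rm sign}(\chi\Pi)=(-1)^{\Mor}\,,
\end{equation}
where $\Mor$ is the Morse index of the wave \emph{relative to the zero state},
which is always finite (Theorem 6.1). Thus the formula proved in \S2 of \cite{bb}
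for Hamiltonian ODEs has an exact counterpart for solitary waves. The second sign
is $+1$ under a resolvent condition that holds for every multisymplectic Dirac
operator. The parity of the number of positive eigenvalues follows (Theorem 6.3).
For reversible waves the parity is refined to a lower bound (Theorem 6.4).

For gauge-invariant nonlinear Dirac and coupled mode equations the sign of
$\chi\Pi$ turns out to be independent of the nonlinearity. Consequently there is a
positive eigenvalue whenever the Jacobian of momentum and charge with respect to
speed and frequency is positive (Theorem 7.1). The vanishing of this Jacobian is
known to mark a collision of eigenvalues at the origin; see \textsc{Barashenkov,
Pelinovsky \& Zemlyanaya}~\cite{bpz} and \textsc{Berkolaiko, Comech \&
Sukhtayev}~\cite{bcs}. As noted in \cite{bcs}, the collision argument does not
tell which side is unstable. That has been found by proof in the nonrelativistic
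limit (\textsc{Comech, Guan \& Gustafson}~\cite{cgg}) and by computation for
particular models \cite{bcs,jk,jkc}.

Several ideas used below come from earlier work. Derivatives of Evans functions
were expressed through Jordan chains and Melnikov integrals by
\textsc{Kapitula}~\cite{kap}, and Lemma 4.1 is a symplectic version of that
calculation with an explicit prefactor. A basis-independent Evans function, equal
to a Fredholm determinant up to an explicit factor, was constructed by
\textsc{Gesztesy, Latushkin \& Makarov}~\cite{glm}. A limit similar to
(\ref{chi-intro}) is used in \S4.6 of \cite{bb} to fix an orientation. The
auxiliary spectral parameter of \S\ref{sec-evans} is that of the Evans-Krein
function of \textsc{Koll\'ar \& Miller}~\cite{km}. Signs of Evans functions are
related to the parity of a Maslov index by \textsc{Chardard \&
Bridges}~\cite{cb} and \textsc{Cornwell \& Jones}~\cite{cj}, and to the parity of
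a path of Fredholm operators by \textsc{P\"otzsche \& Skiba}~\cite{ps}.
Theorem 6.4 is an analogue, for infinite Morse index, of the criteria of
\textsc{Jones}~\cite{jones} and \textsc{Grillakis}~\cite{gri}; see also
\textsc{Cox et al.}~\cite{cclm}.

The paper is arranged as follows. Section \ref{sec-waves} introduces the waves and
their linearization. Section \ref{sec-evans} constructs the Evans function and the
factors $\chi$ and $\Pi$. The formula (\ref{main}) is proved in Section
\ref{sec-deriv}, and specialized to oscillatory waves in Section
\ref{sec-complex}. Section \ref{sec-index} contains the instability theory and
Section \ref{sec-example} the example. The asymptotic ODE estimates are proved in
Appendix \ref{app}.

\section{Solitary waves and linearization}\label{sec-waves}

In (\ref{pde}), $\M$ and $\K$ are constant real skew-symmetric matrices and $S$ is
smooth. The Euclidean product $\langle\cdot,\cdot\rangle$ is extended bilinearly to
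$\C^{2n}$. Integrals without limits are over $\R$.

Besides translation in $x$, two kinds of symmetry are allowed, and either may be
absent. The first is generated by commuting real matrices $\T_2,\ldots,\T_k$ such
that each ${\bf G}=\exp(\theta\T_j)$ satisfies
\[
{\bf G}^T\M{\bf G}=\M\,,\quad {\bf G}^T\K{\bf G}=\K\,,\quad S({\bf G}Z)=S(Z)\,.
\]
The second is a subspace $V\subset\R^{2n}$ of potential variables:
\[
S(Z+v)=S(Z)\,,\quad \T_jv=0\,,\quad\langle\M v,v'\rangle=0\qquad
\mbox{for all}\ v,v'\in V\,.
\]
The parameter $c=(c_1,\ldots,c_k)$ ranges over an open set $\mathscr C$ on which
$\J:=\K+c_1\M$ is invertible. These assumptions form hypothesis ({\bf H1}). The
spatial symplectic form is $\bO(u,w)=\langle\J u,w\rangle$. The setting of BB is
$n=2$, $k=1$, $V=\{0\}$.

\subsection{Solitary wave solutions}

A solitary wave is a solution
$Z=\exp\big(t\sum_{j\geq2}c_j\T_j\big)\Zh(\xi,c)$ with $\xi=x+c_1t$, so that
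\begin{equation}\label{ode}
\J\Zh_\xi=\nabla S(\Zh)-\sum_{j\geq2}c_j\M\T_j\Zh\,.
\end{equation}
The matrices $\M\T_j$ are symmetric. The generators and momenta of the wave are
\[
g_1=\Zh_\xi\,,\quad g_j=\T_j\Zh\ \ (j\geq2)\,,\qquad
I_j(c)=\tfrac12\int\langle\M g_j,\Zh\rangle\,\rd\xi\,.
\]
Hypothesis ({\bf H2}) is that (\ref{ode}) has a smooth family of solutions, with
$g_1,\ldots,g_k$ linearly independent, such that
\[
\Zh\to0\ \ \mbox{as}\ \xi\to-\infty\qand
\Zh\to Z^+(c)\in V\ \ \mbox{as}\ \xi\to+\infty\,.
\]
The convergence is required to be exponential, locally uniformly in $c$, and to
remain so after applying $\partial_\xi$, $\partial_{c_i}$ or
$\partial_\xi\partial_{c_i}$. Neither transversality nor non-degeneracy is assumed.

The role of $V$ is illustrated by $u_t+F'(u)_x+u_{xxx}=0$. It takes the form
(\ref{pde}) with $Z=(q,u,w,p)$ and $S=pu-F(u)-\frac12w^2$ when written as
\[
-\tfrac12u_t-p_x=0\,,\quad \tfrac12q_t+w_x=p-F'(u)\,,\quad -u_x=-w\,,\quad q_x=u\,.
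\]
Here $V$ is the $q-$axis, and zero is a spatial eigenvalue.

\subsection{The operator $\bL$}

Fix $c$. In the frame moving with the wave, perturbations $\re^{\lambda t}u(\xi)$
satisfy
\begin{equation}\label{evp}
\bL u=\lambda\M u\,,\qquad \bL=\B(\xi)-\J\frac{d\ }{d\xi}\,,\qquad
\B(\xi)=D^2S(\Zh)-\sum_{j\geq2}c_j\M\T_j\,.
\end{equation}
Since $D^2S(Z^+)=D^2S(0)$, the symmetric matrix $\B$ has the same limit at both ends:
\begin{equation}\label{decay}
|\B(\xi)-\B^\infty|\leq C\re^{-\vartheta|\xi|}\quad\mbox{for some}\ \vartheta>0\,.
\end{equation}
Once (\ref{decay}) is known, smoothness of $S$ is needed only near the points
$\Zh(\xi,c)$. Fractional power nonlinearities are therefore admissible.

\begin{stm}{Proposition 2.1}
The functions $\phi_i=\partial\Zh/\partial c_i$ are bounded and decay exponentially
as $\xi\to-\infty$. The $g_i$ decay exponentially at both ends, and
\begin{equation}\label{chain}
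\bL g_i=0\,,\quad \bL\phi_i=\M g_i\,,\quad
\frac{\partial I_j}{\partial c_i}=\int\langle\phi_i,\M g_j\rangle\,\rd\xi\,.
\end{equation}
\end{stm}

\begin{prf}
The bounds follow from ({\bf H2}) and $\T_jZ^+=0$. Equation (\ref{ode}) is
invariant under translation and under $\exp(\theta\T_j)$, which gives the first
identity. Its derivative with respect to $c_i$ is the second. For $j\geq2$ the third
follows from the symmetry of $\M\T_j$. For $j=1$ it follows from an integration by
parts, whose boundary term $\frac12\langle\M\partial_{c_i}Z^+,Z^+\rangle$ vanishes
by ({\bf H1}).
\end{prf}

The spatial eigenvalues, or $\mu-$eigenvalues, are those of $\J^{-1}\B^\infty$.
They are symmetric under $\mu\mapsto-\mu$. Let $m\leq n$ be the number with
positive real part, counted with algebraic multiplicity. The system at infinity is
hyperbolic exactly when $m=n$.

\section{Linear stability and the Evans function}\label{sec-evans}

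It is useful to embed (\ref{evp}) in a family with two further parameters $\nu$
and $s$. Let
\[
\bL_s=\B^\infty+s(\B-\B^\infty)-\J\frac{d\ }{d\xi}\,,\qquad
\cL=\bL_s-\nu-\lambda\M\,,\qquad \cL^\dagger=\bL_s-\nu+\lambda\M\,.
\]
Since $\B$ is symmetric and $\J$, $\M$ are skew-symmetric, any two $C^1$ functions
satisfy
\begin{equation}\label{green}
\frac{d\ }{d\xi}\bO(u,w)=\langle u,\cL^\dagger w\rangle-\langle\cL u,w\rangle\,.
\end{equation}

\subsection{Constructing the Evans function}

The system at infinity for $\cL u=0$ has the matrix
$\A^\infty(\lambda,\nu)=\J^{-1}(\B^\infty-\nu-\lambda\M)$. For $\cL^\dagger w=0$ it is
\begin{equation}\label{adjoint}
\A^\infty(-\lambda,\nu)=-\J^{-1}\A^\infty(\lambda,\nu)^T\J\,.
\end{equation}
Call $a\in\R$ \emph{admissible} at $(\lambda,\nu)$ if $\A^\infty(\lambda,\nu)$ has
$m$ eigenvalues in ${\rm Re}\,\mu>a$ and $2n-m$ in ${\rm Re}\,\mu<a$. Let
$\tau(\lambda,\nu)$ be the sum of the former. Let $\Lambda\subset\C^2$ be the open
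set where an admissible $a$ exists. At $(0,0)$ every small $a>0$ is admissible. For
$(\lambda,\nu)\in\Lambda$ and $s\in\C$ define
\[
\begin{array}{rcl}
E^u&=&\{u\,:\,\cL u=0\,,\ u=O(\re^{a\xi})\ \mbox{as}\ \xi\to-\infty\}\,,\\[1mm]
E^s&=&\{w\,:\,\cL^\dagger w=0\,,\ w=O(\re^{-a\xi})\ \mbox{as}\ \xi\to+\infty\}\,.
\end{array}
\]
For matrices $U$ and $W$ with columns $u_i$ and $w_j$, write $\bO(U,W)$ for the
matrix $[\bO(u_i,w_j)]$.

\begin{stm}{Lemma 3.1}
{\rm(i)} The spaces $E^u$ and $E^s$ have dimension $m$ and do not depend on the
admissible $a$. Locally in $(\lambda,\nu,s)$ they have analytic bases for which the
defining bounds are uniform.

{\rm(ii)} Let the columns of $\zeta$ and $\eta$ be bases of the spectral subspaces
of $\A^\infty(\lambda,\nu)$ for ${\rm Re}\,\mu>a$ and of $\A^\infty(-\lambda,\nu)$
for ${\rm Re}\,\mu<-a$. Then $\det\bO(\zeta,\eta)\neq0$. Any bases $U$ of $E^u$ and
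$W$ of $E^s$ satisfy $U=(\zeta+o(1))X(\xi)$ as $\xi\to-\infty$ and
$W=(\eta+o(1))Y(\xi)$ as $\xi\to+\infty$, with invertible $m\times m$ matrices $X$
and $Y$.

{\rm(iii)} The limit
\begin{equation}\label{N-def}
\cN(U,W)=\lim_{\xi\to+\infty}\re^{2\tau\xi}\det\bO\big(U(-\xi),W(\xi)\big)
\end{equation}
exists and is not zero. For the bases in {\rm(i)} it is analytic in $(\lambda,\nu,s)$.

{\rm(iv)} A solution of $\cL u=0$ is $O(\re^{a\xi})$ as $\xi\to+\infty$ if and only
if $\bO(u,w)=0$ for all $w\in E^s$.
\end{stm}

The proof is in Appendix \ref{app}. By (\ref{green}) the matrix
$\bO(U(\xi),W(\xi))$ is independent of $\xi$. The Evans function is defined by
\begin{equation}\label{D-def}
D(\lambda,\nu,s)=\frac{\det\bO(U,W)}{\cN(U,W)}\,,\qquad D(\lambda):=D(\lambda,0,1)\,.
\end{equation}

\begin{stm}{Proposition 3.2}
The function (\ref{D-def}) does not depend on the bases. It is analytic on
$\Lambda\times\C$, real for real arguments, and $D(\lambda,\nu,0)=1$. It vanishes
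if and only if $\cL u=0$ has a nonzero solution with $\re^{-a\xi}u$ bounded on $\R$.
When $a=0$ is admissible, this means that $\cL$ has a nontrivial kernel in $H^1(\R)$.
\end{stm}

\begin{prf}
A change of basis multiplies numerator and denominator by the same determinant, so
analyticity follows from Lemma 3.1. For real arguments $\tau$ is real and the bases
can be chosen real. When $s=0$, $U=\zeta\re^{\A_u\xi}$ and $W=\eta\re^{\A_s\xi}$ with
${\rm Tr}\,\A_u=\tau=-{\rm Tr}\,\A_s$, and numerator and denominator both equal
$\det\bO(\zeta,\eta)$. The description of the zeros is Lemma 3.1(iv). If $a=0$ is
admissible then so are all nearby $a$, so bounded solutions decay exponentially at
both ends.
\end{prf}

In the setting of BB, take $U=({\bf u}_3,{\bf u}_4)$ and $W=({\bf w}_3,{\bf w}_4)$ as
in \S5 of \cite{bb}. Their normalization $\bO(\eta_i,\zeta_j)=\delta_{ij}$ gives
$\cN=1$, so (\ref{D-def}) is exactly their Evans function.

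\subsection{Transversality and the factor $\chi$}\label{sec-chi}

Let $\lambda=0$, let $\nu$ and $s$ be real, and suppose some $a>0$ is admissible.
Then $\cL=\cL^\dagger$. The spaces $E^u$ and $E^s$ are isotropic, because $\bO$ is
constant on a pair of solutions and tends to zero at one end. Given real, linearly
independent $h_1,\ldots,h_r\in E^u\cap E^s$, complete them to real bases
\begin{equation}\label{frames}
U=(h_1,\ldots,h_r,\ba_1^-,\ldots,\ba_{m-r}^-)\,,\qquad
W=(h_1,\ldots,h_r,\ba_1^+,\ldots,\ba_{m-r}^+)\,,
\end{equation}
and set
\begin{equation}\label{chi-Pi}
\Pi_h=\det\big[\bO(\ba_i^-,\ba_j^+)\big]\,,\qquad \chi_h=\frac1{\cN(U,W)}\,,
\end{equation}
with $\Pi_h=1$ if $r=m$. The factors $\Pi$ and $\chi$ of the solitary wave are
defined by taking $\nu=0$, $s=1$ and $h=(g_1,\ldots,g_k)$.

\begin{stm}{Proposition 3.3}
The product $\chi_h\Pi_h$ is independent of the choice of the $\ba_j^\pm$. If $m=n$,
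then $\Pi_h\neq0$ if and only if $h_1,\ldots,h_r$ span
$E^u\cap E^s={\rm Ker}(\bL_s-\nu)$.
\end{stm}

\begin{prf}
A different completion changes $U$ or $W$ by a block triangular matrix whose first
diagonal block is the identity. This multiplies $\Pi_h$ and $\cN$ by the same number.
If $m=n$ then $E^s$ is Lagrangian. Any combination of the $\ba_i^-$ is
$\bO-$orthogonal to the $h_j$, so it is orthogonal to all the $\ba_j^+$ exactly
when it lies in $E^s$.
\end{prf}

The second statement is the known link between $\Pi$ and transversality \cite{cb}.

\section{Derivatives of the Evans function}\label{sec-deriv}

One lemma gives the leading term of $D$ in both the $\lambda$ and the $\nu$
direction. Fix a point $(0,\nu_0,s)$, an admissible $a>0$ and $h_1,\ldots,h_r$ as in
\S\ref{sec-chi}. Let $\cL_\varepsilon$ and $D_\varepsilon$ be the operator and the
Evans function along one of the two lines
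\[
(\lambda,\nu)=(\varepsilon,\nu_0)\qquad\mbox{or}\qquad
(\lambda,\nu)=(0,\nu_0-\varepsilon)\,.
\]

\begin{stm}{Lemma 4.1}
For $i=1,\ldots,r$ let $p_i(\xi,\varepsilon)$ be a polynomial in $\varepsilon$, with
$C^1$ coefficients, such that
\[
p_i(\xi,0)=h_i(\xi)\qand \cL_\varepsilon p_i=\varepsilon^{\ell_i}f_i(\xi)\,,\quad
\ell_i\geq1\,.
\]
Suppose that $f_i$ and the coefficients of $p_i$ are bounded on $\R$ and are
$O(\re^{a\xi})$ as $\xi\to-\infty$. Then, with $\ell=\ell_1+\cdots+\ell_r$,
\[
D_\varepsilon=\chi_h\Pi_h\,\det\Big[\int\langle f_i,h_j\rangle\,\rd\xi\Big]\,
\varepsilon^{\ell}+O(\varepsilon^{\ell+1})\,.
\]
\end{stm}

\begin{prf}
Take analytic bases $U(\xi,\varepsilon)$ and $W(\xi,\varepsilon)$ from Lemma 3.1(i).
After a constant change of basis they equal (\ref{frames}) at $\varepsilon=0$. By
Cauchy's estimates, the Taylor coefficients and remainders of $U$ in $\varepsilon$
are $O(\re^{a\xi})$ on $\xi\leq0$.

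First adjust $U$ so that $u_i-p_i=O(\varepsilon^{\ell_i})$ for $i\leq r$. Suppose
that $u_i-p_i=\varepsilon^ly+O(\varepsilon^{l+1})$ with $1\leq l<\ell_i$. The
coefficient of $\varepsilon^l$ in
$\cL_\varepsilon(u_i-p_i)=-\varepsilon^{\ell_i}f_i$ gives $\cL_0y=0$. Since
$y=O(\re^{a\xi})$, it equals $U(\cdot,0)b$ for a constant vector $b$. Replacing $u_i$
by $u_i-\varepsilon^lUb$ increases $l$ and leaves $U(\cdot,0)$ unchanged. After
finitely many steps
\[
u_i=p_i+\varepsilon^{\ell_i}y_i\,,\qquad \cL_\varepsilon y_i=-f_i\,,
\]
where $y_i$ is analytic in $\varepsilon$ and $O(\re^{a\xi})$ on $\xi\leq0$.

Now integrate (\ref{green}) for the pair $(p_i,w_j)$ over $\xi\geq0$. There is no
contribution from $+\infty$, because $p_i$ is bounded and $w_j$ decays. Hence, for
$i\leq r$ and every $j\leq m$,
\begin{equation}\label{row}
\bO(u_i,w_j)=\varepsilon^{\ell_i}\Big(\bO(y_i,w_j)\big|_{\xi=0}
+\int_0^\infty\langle f_i,w_j\rangle\,\rd\xi\Big)\,.
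\end{equation}
So row $i$ of $\bO(U,W)$ is divisible by $\varepsilon^{\ell_i}$. If $\varepsilon=0$
and $j\leq r$ then $w_j=h_j$, which also decays at $-\infty$. Integrating
(\ref{green}) for $(y_i,h_j)$ over $\xi\leq0$ then gives
\[
\bO(y_i,h_j)\big|_{\xi=0}=\int_{-\infty}^0\langle f_i,h_j\rangle\,\rd\xi\,.
\]
Divide row $i$ by $\varepsilon^{\ell_i}$ for each $i\leq r$ and set $\varepsilon=0$.
The matrix $\bO(U,W)$ becomes
\[
\begin{bmatrix}\int\langle f_i,h_j\rangle\,\rd\xi & *\\[1mm]
0&\bO(\ba_i^-,\ba_j^+)\end{bmatrix}\,,
\]
where the zero block is $\bO(\ba_i^-,h_j)$, which vanishes by isotropy of $E^u$.
Taking the determinant, and using $\cN(U,W)=\chi_h^{-1}+O(\varepsilon)$, proves the
lemma.
\end{prf}

\begin{stm}{Theorem 4.2}
Under hypotheses {\rm({\bf H1})} and {\rm({\bf H2})}, the Evans function
(\ref{D-def}) satisfies
\[
D(0)=D'(0)=\cdots=D^{(2k-1)}(0)=0\qand
D^{(2k)}(0)=(2k)!\,\chi\,\Pi\,\det\Big[\frac{\partial I_j}{\partial c_i}\Big]\,,
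\]
where $\chi\neq0$ and $\Pi$ are defined in (\ref{chi-Pi}).
\end{stm}

\begin{prf}
Apply Lemma 4.1 with $\nu_0=0$, $s=1$, $\varepsilon=\lambda$, $a>0$ sufficiently
small, and $p_i=g_i+\lambda\phi_i$. By (\ref{chain}),
$(\bL-\lambda\M)p_i=-\lambda^2\M\phi_i$. Thus $\ell_i=2$, $f_i=-\M\phi_i$, and
$\int\langle f_i,g_j\rangle\,\rd\xi=\int\langle\phi_i,\M g_j\rangle\,\rd\xi
=\partial I_j/\partial c_i$.
\end{prf}

In the setting of BB the frames (\ref{frames}) are $(\chi^-{\bf u}_3,{\bf u}_4)$ and
$(\chi^+{\bf w}_3,{\bf w}_4)$. Hence $\chi=(\chi^+\chi^-)^{-1}$, and Theorem 4.2
reduces to (\ref{bb-formula}).

\begin{rmk}
The same factor governs degenerate waves. Let $k=1$ and $v_0=\Zh_\xi$, and suppose
that $\bL v_j=\M v_{j-1}$ has exponentially decaying solutions for
$j=1,\ldots,\ell-1$. Lemma 4.1 with $p_1=\sum_j\lambda^jv_j$ gives
\[
D(\lambda)=\chi\Pi\,\lambda^\ell\int\langle v_{\ell-1},\M\Zh_\xi\rangle\,\rd\xi
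+O(\lambda^{\ell+1})\,.
\]
\end{rmk}

\section{Complex $\mu-$eigenvalues in the system at infinity}\label{sec-complex}

In this section $\chi$ is evaluated in the case raised in \S8 of \cite{bb}. Let $k=1$
and $m=2$, and let the spatial eigenvalues with positive real part be
$\mu=\beta+\ri\alpha$ and $\overline\mu$, with $\alpha,\beta>0$. Choose eigenvectors
with
\[
[\B^\infty-\mu\J]\zeta_0=0\,,\quad[\B^\infty+\mu\J]\eta_0=0\,,\quad
\bO(\eta_0,\zeta_0)=1\,.
\]
The normalization is possible by Lemma 3.1(ii), because $\mu\neq\overline\mu$ forces
$\bO(\eta_0,\overline{\zeta_0})=0$.

\begin{stm}{Theorem 5.1}
The complex tail amplitudes
\begin{equation}\label{amplitudes}
\chi^-=\lim_{\xi\to-\infty}\re^{-\mu\xi}\bO(\eta_0,\Zh_\xi)\qand
\chi^+=\lim_{\xi\to+\infty}\re^{\mu\xi}\bO(\Zh_\xi,\zeta_0)
\end{equation}
exist and are not zero. There are unique real solutions $\ba^\pm$ of $\bL\ba=0$ with
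\[
\begin{array}{rcll}
\ba^-&=&2\,{\rm Re}\big(\ri\chi^-\re^{\mu\xi}\zeta_0\big)+o(\re^{\beta\xi})
&\mbox{as}\ \xi\to-\infty\,,\\[1mm]
\ba^+&=&2\,{\rm Re}\big(-\ri\chi^+\re^{-\mu\xi}\eta_0\big)+o(\re^{-\beta\xi})
&\mbox{as}\ \xi\to+\infty\,.
\end{array}
\]
With $\Pi=\bO(\ba^-,\ba^+)$,
\[
D(0)=D'(0)=0\,,\quad D''(0)=2\,\chi\,\Pi\,\frac{dI}{dc}\,,\quad\mbox{where}\quad
\chi=\frac1{4|\chi^+\chi^-|^2}\,.
\]
\end{stm}

\begin{prf}
The eigenvalues $\mu,\overline\mu$ are simple and have maximal real part, so
$\exp[(\J^{-1}\B^\infty-\mu)t]$ is bounded for $t\geq0$. Volterra iteration from
$-\infty$, using (\ref{decay}), gives a solution $u$ of $\bL u=0$ with
$\re^{-\mu\xi}u\to\zeta_0$ as $\xi\to-\infty$. In the same way there is a solution
$w$ with $\re^{\mu\xi}w\to\eta_0$ as $\xi\to+\infty$. Then $(u,\overline u)$ and
$(w,\overline w)$ are bases of $E^u$ and $E^s$. Since $\tau=2\beta$, the limit
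(\ref{N-def}) for these bases is $|\bO(\zeta_0,\eta_0)|^2=1$.

The nonzero real solution $\Zh_\xi$ lies in both spaces, so
\[
\Zh_\xi=2\,{\rm Re}(\chi^-u)=2\,{\rm Re}(\chi^+w)
\]
for some nonzero $\chi^\pm\in\C$. Pairing with $\eta_0$ and $\zeta_0$ gives
(\ref{amplitudes}). The only solutions with the stated asymptotics are
$\ba^-=2\,{\rm Re}(\ri\chi^-u)$ and $\ba^+=2\,{\rm Re}(-\ri\chi^+w)$. Therefore
\[
(\Zh_\xi,\ba^-)=(u,\overline u)
\begin{pmatrix}\chi^-&\ri\chi^-\\ \overline{\chi^-}&-\ri\overline{\chi^-}\end{pmatrix},
\qquad
(\Zh_\xi,\ba^+)=(w,\overline w)
\begin{pmatrix}\chi^+&-\ri\chi^+\\ \overline{\chi^+}&\ri\overline{\chi^+}\end{pmatrix}.
\]
The two determinants are $-2\ri|\chi^-|^2$ and $2\ri|\chi^+|^2$, and $1/\chi$ is
their product. Theorem 4.2 now gives the result.
\end{prf}

The vectors $\ba^\pm$ are obtained from the tails of $\Zh_\xi$ by advancing the phase
$\alpha\xi$ by $\pi/2$. With this choice $\chi$ is always positive, so the sign of
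$D''(0)$ is that of $\Pi\,dI/dc$.

\section{The relative Morse index and instability}\label{sec-index}

Hypothesis ({\bf H3}) is that $m=n$ and $\Pi\neq0$. Since $\B^\infty V=0$, it forces
$V=\{0\}$. Hence the $\phi_i$ decay at both ends, and
$\partial I_j/\partial c_i=\int\langle\phi_i,\bL\phi_j\rangle\,\rd\xi$ is a symmetric
matrix. Denote it by $\partial I/\partial c$, and its number of negative eigenvalues
by ${\rm neg}(\partial I/\partial c)$. By Proposition 3.3, ${\rm Ker}\,\bL$ is spanned
by $g_1,\ldots,g_k$.

The operators $\bL_s$, $0\leq s\leq1$, are self-adjoint in $L^2(\R,\C^{2n})$ with
domain $H^1$, and are relatively compact perturbations of $\bL_0$. By Fourier
transform, a real $\nu$ lies outside their essential spectrum exactly when
$\A^\infty(0,\nu)$ is hyperbolic. In particular they are Fredholm, and $\bL_0$ is
invertible.

\subsection{The sign of $\chi\Pi$}

Let $F_t$ be a path of self-adjoint Fredholm operators which differ from a fixed
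operator by a bounded norm-continuous term. Choose a partition $t_0<\cdots<t_N$ and
numbers $b_i>0$ such that, for $t\in[t_{i-1},t_i]$, the points $\pm b_i$ are not in
the spectrum of $F_t$ and $[-b_i,b_i]$ contains no essential spectrum. Let $n_b(F)$
be the number of eigenvalues of $F$ in $[-b,0)$, with multiplicity, and put
\begin{equation}\label{flow}
\fl(F_t)=\sum_{i=1}^N\big(n_{b_i}(F_{t_i})-n_{b_i}(F_{t_{i-1}})\big)\,.
\end{equation}
This is the net number of eigenvalues that become negative, that is, minus the
spectral flow. It is independent of the choices, additive under concatenation and
direct sums, zero on paths of invertible operators, and invariant under homotopies
with fixed endpoints \cite{phillips,blp}. The \emph{relative Morse index} of the
wave is
\[
\Mor:=\fl(\bL_s\,,\ 0\leq s\leq1)\,.
\]
Its relation with the Maslov index of the homoclinic orbit (see \textsc{Chen \&
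Hu}~\cite{ch}) will not be needed.

\begin{stm}{Theorem 6.1}
Under {\rm({\bf H1})--({\bf H3})}, ${\rm sign}(\chi\Pi)=(-1)^{\Mor}$.
\end{stm}

\begin{prf}
Let $\nu_0$ be an eigenvalue of $\bL_s$ outside the essential spectrum, and let
$h_1,\ldots,h_r$ be a real basis of its eigenspace. Lemma 4.1, with
$\varepsilon=\nu_0-\nu$, $p_i=f_i=h_i$ and $\ell_i=1$, gives
\begin{equation}\label{nu-expansion}
D(0,\nu,s)=\chi_h\Pi_h\det\Big[\int\langle h_i,h_j\rangle\,\rd\xi\Big](\nu_0-\nu)^r
+O\big(|\nu_0-\nu|^{r+1}\big)\,.
\end{equation}
The Gram determinant is positive, and $\Pi_h\neq0$ by Proposition 3.3. So the order
of each real zero of $\nu\mapsto D(0,\nu,s)$ equals its multiplicity as an eigenvalue.

Let $e(s)$ be the sign of $D(0,\nu,s)$ for $\nu<0$ close to zero. Take a partition
$s_i$ and numbers $b_i$ as in (\ref{flow}). For $s\in[s_{i-1},s_i]$, counting zeros in
$(-b_i,0)$ gives
\[
e(s)=(-1)^{n_{b_i}(\bL_s)}\,{\rm sign}\,D(0,-b_i,s)\,.
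\]
The last factor is constant on $[s_{i-1},s_i]$, because $-b_i$ is never an eigenvalue
there. Multiplying the ratios $e(s_i)/e(s_{i-1})$ gives $e(1)=(-1)^{\Mor}e(0)$.
Finally $e(0)=1$ by Proposition 3.2, and $e(1)={\rm sign}(\chi\Pi)$ by
(\ref{nu-expansion}) with $\nu_0=0$ and $h=g$.
\end{prf}

\subsection{Large $\lambda$ and the parity of the unstable eigenvalues}

Hypothesis ({\bf H4}) has two parts.
\begin{itemize}
\item[(a)] The matrix $\B^\infty-\ri\kappa\J-\lambda\M$ is invertible for all
$\kappa\in\R$ and $\lambda>0$.
\item[(b)] There is a constant orthogonal projection $\bP$ with
$\B-\B^\infty=\bP(\B-\B^\infty)\bP$ and
\[
\sup_{\kappa\in\R}\big|\bP(\B^\infty-\ri\kappa\J-\lambda\M)^{-1}\bP\big|\to0
\quad\mbox{as}\ \lambda\to+\infty\,.
\]
\end{itemize}
If (a) fails, the continuous spectrum meets the positive real axis and the wave is
already unstable. The projection in (b) makes room for a singular $\M$.

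\begin{stm}{Proposition 6.2}
If $\M$ is invertible and $\M^{-1}\K$ is diagonalizable over $\R$, then {\rm(b)} holds
with $\bP={\bf I}$.
\end{stm}

\begin{prf}
Write $\B^\infty-\ri\kappa\J-\lambda\M
=-\M\big(\lambda+\ri\kappa(\M^{-1}\K+c_1)-\M^{-1}\B^\infty\big)$. By diagonalization,
the inverse of $\lambda+\ri\kappa(\M^{-1}\K+c_1)$ is $O(1/\lambda)$ uniformly in
$\kappa$. A Neumann series absorbs $\M^{-1}\B^\infty$.
\end{prf}

This covers the multisymplectic Dirac operators in \S3.1 of \cite{bb}, for which
$\M^{-1}\K$ is symmetric.

Under ({\bf H3}) and (a), $\A^\infty(\lambda,0)$ is hyperbolic for all $\lambda\geq0$,
so by continuity $a=0$ is admissible there. Thus $D(\lambda)$ is analytic near
$[0,\infty)$, and its positive zeros are the positive eigenvalues of (\ref{evp}). Let
$\Nr$ be their number, each counted with its order as a zero of $D$.

\begin{stm}{Theorem 6.3}
Under {\rm({\bf H1})--({\bf H4})}, $D(\lambda)>0$ for all large real $\lambda$. If
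$\det(\partial I/\partial c)\neq0$, then
\[
\Nr\equiv\Mor+{\rm neg}(\partial I/\partial c)\pmod 2\,.
\]
In particular there is a positive eigenvalue whenever
$\chi\Pi\det(\partial I/\partial c)<0$.
\end{stm}

\begin{prf}
Choose $\lambda_\infty>0$ such that, for $\lambda\geq\lambda_\infty$, the supremum in
(b) times $\sup_\xi|\B-\B^\infty|$ is at most $\frac12$. Let
$\lambda\geq\lambda_\infty$ and $0\leq s\leq1$, and suppose $(\bL_s-\lambda\M)u=0$
with $u\in H^1$. Then
\[
u=-s(\bL_0-\lambda\M)^{-1}\bP(\B-\B^\infty)\bP u\,.
\]
Applying $\bP$ and using Plancherel's theorem gives $\|\bP u\|\leq\frac12\|\bP u\|$.
So $\bP u=0$, and then $u=0$. Hence the real continuous function
$s\mapsto D(\lambda,0,s)$ has no zero in $[0,1]$. It equals $1$ at $s=0$, so
$D(\lambda)>0$.

It follows that $\Nr$ is finite and that $(-1)^{\Nr}$ is the sign of $D(\lambda)$ for
small $\lambda>0$. That sign is given by Theorems 4.2 and 6.1.
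\end{prf}

\subsection{Reversible waves}

BB point out that a sign test gives no information when the number of unstable
eigenvalues is even. For reversible waves the parity can be replaced by an integer.
Call the wave \emph{reversible} if there is a real symmetric involution $\bR$,
anticommuting with $\M$, $\K$ and every $\T_j$, such that
\[
S(\bR Z)=S(Z)\qand\bR\Zh(-\xi)=\Zh(\xi)\,.
\]
Let $(\rho u)(\xi)=\bR u(-\xi)$. This is a self-adjoint involution of $L^2$. Since
$\bR\B(-\xi)=\B(\xi)\bR$,
\begin{equation}\label{rho}
\rho\bL_s=\bL_s\rho\,,\qquad\rho\M=-\M\rho\,,\qquad\rho g_j=-g_j\,.
\end{equation}
Let $\Mor_\pm$ be the flow (\ref{flow}) of $\bL_s$ restricted to the subspace
$\rho=\pm1$. Then $\Mor=\Mor_++\Mor_-$.

\begin{stm}{Theorem 6.4}
Suppose {\rm({\bf H1})--({\bf H4})} hold, $\det(\partial I/\partial c)\neq0$, and the
wave is reversible. Then
\[
\sum_{\lambda>0}\dim{\rm Ker}(\bL-\lambda\M)\ \geq\
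\big|\,\Mor_+-\Mor_--{\rm neg}(\partial I/\partial c)\,\big|\,.
\]
\end{stm}

\begin{prf}
By (\ref{rho}), $F(s,\lambda)=\rho(\bL_s-\lambda\M)$ is self-adjoint for
$(s,\lambda)\in[0,1]\times[0,\lambda_\infty]$. On the side $s=0$ it is invertible, by
({\bf H3}) and (a), so it is Fredholm on the whole rectangle. On the side
$\lambda=\lambda_\infty$ it is invertible by the proof of Theorem 6.3. By homotopy
invariance the total flow along
\[
(0,0)\to(1,0)\to(1,\delta)\to(1,\lambda_\infty)
\]
is zero. Here $\delta>0$ is small.

On the first segment $F=\bL_s$ on $\rho=1$, and $F=-\bL_s$ on $\rho=-1$. In
(\ref{flow}) the number $n_b(F)+n_b(-F)+\dim{\rm Ker}\,F$ is constant on each
subinterval. So $\fl(-F_t)$ equals $-\fl(F_t)$ minus the increase of
$\dim{\rm Ker}\,F_t$ between the endpoints. The kernel of $\bL_0$ is trivial, and that
of $\bL_1$ has dimension $k$ and lies in $\rho=-1$. The first segment therefore
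contributes $\Mor_+-\Mor_--k$.

On the second segment let $\cP_\lambda$ be the spectral projection of $F(1,\lambda)$
for its $k$ eigenvalues near zero, and let $p_i=g_i+\lambda\phi_i$. The real functions
$\cP_\lambda p_i=g_i+O(\lambda)$ form a basis of its range. Since
$F(1,\lambda)p_i=-\lambda^2\rho\M\phi_i$ and $\rho g_j=-g_j$, the quadratic form of
$F(1,\lambda)$ has, in this basis, the matrix
\[
(F\cP_\lambda p_i,\cP_\lambda p_j)_{L^2}
=-\lambda^2(\rho\M\phi_i,\cP_\lambda p_j)_{L^2}
=-\lambda^2\frac{\partial I_j}{\partial c_i}+O(\lambda^3)\,.
\]
So the second segment contributes $k-{\rm neg}(\partial I/\partial c)$.

The flow on the third segment is therefore
$-\big(\Mor_+-\Mor_--{\rm neg}(\partial I/\partial c)\big)$. On that segment $F$ fails
to be invertible only at the finitely many zeros of $D(\lambda)$. Each of them
contributes at most $\dim{\rm Ker}(\bL-\lambda\M)$ in absolute value.
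\end{prf}

\section{Example: nonlinear Dirac and coupled mode equations}\label{sec-example}

Identify $\R^4$ with $\C^2$, so that $\langle\psi,\varphi\rangle={\rm Re}(\psi^*\varphi)$,
and let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. Multiplication by $i$ on
$\C^2$ is regarded as a real $4\times4$ matrix. Consider
\begin{equation}\label{dirac}
i(\psi_t+\sigma_3\psi_x)=\nabla S(\psi)\,,\qquad
S(\psi)=\tfrac12\langle\sigma_1\psi,\psi\rangle+S_1(\psi)\,,\qquad
S_1(\re^{i\theta}\psi)=S_1(\psi)\,.
\end{equation}
This class contains the coupled mode equation and the Soler and massive Thirring
models. It has the form (\ref{pde}) with $\M=i$, $\K=i\sigma_3$ and $\T_2=-i$. Let
\[
\psi=\re^{-i\omega t}\Psi(x+ct;c,\omega)\,,\qquad c^2+\omega^2<1\,,
\]
be a family of solitary waves satisfying ({\bf H2}), with $(c_1,c_2)=(c,\omega)$ and
$V=\{0\}$. The only condition on the nonlinearity is that $S_1$ is smooth near the
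wave and $D^2S_1(\Psi(\xi))\to0$ exponentially. Then $\B^\infty=\sigma_1-\omega$. The
momentum and charge are
\[
P=I_1=\tfrac12\int\langle i\Psi_\xi,\Psi\rangle\,\rd\xi\qand
Q=I_2=\tfrac12\int|\Psi|^2\,\rd\xi\,.
\]

The matrix $\J^{-1}\B^\infty$ is complex linear on $\C^2$, with eigenvalues
\[
\mu_\pm=\pm\beta+i\alpha\,,\qquad\beta=\frac{\sqrt{1-c^2-\omega^2}}{1-c^2}\,,\qquad
\alpha=-\frac{c\,\omega}{1-c^2}\,.
\]
On $\R^4$ the spatial eigenvalues thus form a complex quartet, or two real double
eigenvalues when $c\,\omega=0$. Moreover ${\rm Ker}\,\bL$ is two-dimensional. For both
reasons these waves lie outside the scope of (\ref{bb-formula}).

\subsection{The sign of $\chi$}

\begin{stm}{Theorem 7.1}
For every such family, $\Pi=1$, $\chi<0$, and
\[
D(\lambda)=\chi\,\Delta\,\lambda^4+O(\lambda^5)\,,\qquad
\Delta=P_cQ_\omega-P_\omega Q_c\,.
\]
The number $\Nr$ is odd if $\Delta>0$ and even if $\Delta<0$. In particular the wave
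has a positive eigenvalue whenever $\Delta>0$.
\end{stm}

\begin{prf}
Here $m=n=k=2$, so $\Pi=1$ and ({\bf H3}) holds. Part (b) of ({\bf H4}) follows from
Proposition 6.2. The matrix $\M$ is skew-symmetric and commutes with $\B^\infty$ and
$\J$. Hence $\M^{-1}(\B^\infty-\ri\kappa\J)$ is skew-Hermitian on $\C^4$, which gives
part (a). By Theorems 4.2 and 6.3 it remains to prove that $\chi<0$.

Put $y=g_2(-\xi)$ and $z=g_2(\xi)$, and let $\xi\to+\infty$. By Lemma 3.1(ii) the
directions of $y$ and $z$ approach the complex eigenlines of $\mu_+$ and $\mu_-$. Now
$g_2=-i\Psi$, so $g_1=i(g_2)_\xi=i\J^{-1}\B g_2$. Therefore
\[
g_1(-\xi)=\beta\,iy-\alpha y+o(|y|)\qand g_1(\xi)=-\beta\,iz-\alpha z+o(|z|)\,.
\]
Using $\bO(iy,iz)=\bO(y,z)$ and $\bO(iy,z)=-\bO(y,iz)$, with $U=W=(g_1,g_2)$,
\[
\det\bO\big(U(-\xi),W(\xi)\big)
=-\beta^2\big(\bO(y,z)^2+\bO(y,iz)^2\big)+o(|y|^2|z|^2)\,.
\]
By Lemma 3.1(ii), $\bO$ pairs the two eigenlines non-degenerately. So for large $\xi$
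the sum of squares is at least a positive multiple of $|y|^2|z|^2$, and the
determinant is negative. The limit (\ref{N-def}) is not zero, so it is negative.
\end{prf}

\subsection{Lorentz invariant equations}

Suppose in addition that $S(\re^{\theta\sigma_3}\psi)=S(\psi)$ for all real $\theta$.
Let $\re^{-i\omega t}\Phi(x;\omega)$, $|\omega|<1$, be a smooth family of nonzero
standing waves with the decay properties above. Then
\begin{equation}\label{standing}
i\sigma_3\Phi_x+\omega\Phi=\nabla S(\Phi)\,,
\end{equation}
and the energy is
$H=\int\big(S(\Phi)-\frac12\langle i\sigma_3\Phi_x,\Phi\rangle\big)\rd x$.

\begin{stm}{Corollary 7.2}
The standing wave has a positive eigenvalue whenever $H\,dQ/d\omega>0$. For the Soler
model, $S=\frac12F(\langle\sigma_1\psi,\psi\rangle)$ with $F(0)=0$ and $F'(0)=1$, a
wave with $0<\omega<1$ has a positive eigenvalue whenever $dQ/d\omega>0$.
\end{stm}

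\begin{prf}
Pairing (\ref{standing}) with $\Phi_x$ and with $i\Phi$ gives two first integrals,
which vanish at infinity:
\begin{equation}\label{integrals}
S(\Phi)=\tfrac12\omega|\Phi|^2\qand\langle\sigma_3\Phi,\Phi\rangle=0\,.
\end{equation}
With $c=\tanh b$ and $\gamma=\cosh b$, a Lorentz boost gives the travelling waves
\[
\Psi(\xi;c,\omega)=\re^{-i\gamma^2c\omega\xi}\,\re^{-b\sigma_3/2}\,
\Phi(\gamma\xi;\gamma\omega)\,.
\]
At $c=0$, $\Psi_c=-i\omega\xi\Phi-\frac12\sigma_3\Phi$. By (\ref{chain}) and
(\ref{integrals}),
\[
Q_c=\int\langle\Psi_c,\Phi\rangle\,\rd\xi=0\,,\qquad
P_c=\int\langle\Psi_c,i\Phi_\xi\rangle\,\rd\xi
=\omega Q-\tfrac12\int\langle i\sigma_3\Phi_\xi,\Phi\rangle\,\rd\xi=H\,.
\]
(These two identities are due to \cite{bcs}.) Hence $\Delta=H\,dQ/d\omega$, and the
first statement follows from Theorem 7.1.

For the Soler model it remains to show that $H>0$. Let $q_0=|\Phi|^2$ and
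$q_j=\langle\sigma_j\Phi,\Phi\rangle$. Equation (\ref{standing}) reads
$\Phi_x=(F'(q_1)\sigma_2+i\omega\sigma_3)\Phi$, so $q_0>0$ and
\[
q_0'=2F'q_2\,,\qquad q_1'=2\omega q_2\,,\qquad q_2'=2F'q_0-2\omega q_1\,.
\]
By (\ref{integrals}), $q_0^2=q_1^2+q_2^2$ and $F(q_1)=\omega q_0>0$. Thus $q_1$ never
vanishes. It is positive in the tails, and hence everywhere. Write
$q_0=q_1\cosh\theta$ and $q_2=q_1\sinh\theta$. The function $\theta$ is bounded, since
$\cosh\theta\to1/\omega$ at both ends, and $q_1\theta'=2(F'q_1-\omega q_0)$. As
$\langle i\sigma_3\Phi_x,\Phi\rangle=F'q_1-\omega q_0$, an integration by parts gives
\[
H=\omega Q-\tfrac14\int q_1\theta'\,\rd x
=\omega Q+\tfrac12\omega\int q_1\,\theta\sinh\theta\,\rd x\,,
\]
which is positive.
\end{prf}

The first statement also shows that a wave with $dQ/d\omega<0$ and negative energy is
unstable. This instability was seen numerically for the generalized massive Thirring
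model in \cite{bcs,jkc}.

\section{Concluding remarks}

Theorem 4.2 places no condition on the spatial eigenvalues, but the results of
\S\ref{sec-index} use hyperbolicity. For KdV-type equations $\bL$ is not Fredholm in
$L^2$. The zeros of $D$ near the origin then describe the problem in an exponentially
weighted space (Proposition 3.2), and no index formula is claimed for that case.

The instability criteria concern real eigenvalues only. When $\Delta<0$ in Theorem 7.1
the wave need not be stable: gap solitons can lose stability through non-real
eigenvalues \cite{bpz}, which these criteria do not detect.

\appendix

\section{Asymptotics of the stable and unstable frames}\label{app}

This appendix proves Lemma 3.1, by the standard Lyapunov-Perron method. Write
$\cL u=0$ as
\[
u_\xi=(\A^\infty+{\bf C}(\xi))u\,,\qquad
{\bf C}=s\J^{-1}(\B-\B^\infty)=O(\re^{-\vartheta|\xi|})\,.
\]
Fix a point of $\Lambda\times\C$ and an admissible $a$, and restrict the parameters to
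a small neighbourhood. All constants below are uniform there. The Riesz projection
$\cP$ of $\A^\infty$ for ${\rm Re}\,\mu>a$ is analytic, and its range has an analytic
basis $\zeta$. The matrices $\re^{-(\A^\infty-a)t}\cP$ and
$\re^{(\A^\infty-a)t}({\bf I}-\cP)$ decay exponentially as $t\to+\infty$.

On $(-\infty,\xi_0]$ use the norm $\|u\|=\sup\re^{-a(\xi-\xi_0)}|u(\xi)|$. A continuous
function of finite norm solves the differential equation, with $\cP u(\xi_0)=z$, if and
only if
\begin{equation}\label{LP}
u(\xi)=\re^{\A^\infty(\xi-\xi_0)}z
-\int_\xi^{\xi_0}\re^{\A^\infty(\xi-y)}\cP{\bf C}u\,\rd y
+\int_{-\infty}^\xi\re^{\A^\infty(\xi-y)}({\bf I}-\cP){\bf C}u\,\rd y\,.
\end{equation}
For $\xi_0\leq0$ the integral operator has norm at most $C\re^{\vartheta\xi_0}$. Choose
$\xi_*\leq0$ so that this is at most $\frac12$ for $\xi_0\leq\xi_*$. Then (\ref{LP}) has
a unique solution for each $z$ in the range of $\cP$. It is analytic in the parameters
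and satisfies $\|u\|\leq C|z|$. Taking $\xi_0=\xi_*$, and the columns of $\zeta$ for $z$,
gives an analytic basis $U$ of $E^u$ with uniform bounds. The spaces for different
admissible $a$ are nested and have dimension $m$, so they coincide. This proves (i) for
$E^u$.

Evaluating (\ref{LP}) at $\xi=\xi_0$ gives
\[
|({\bf I}-\cP)u(\xi_0)|\leq C\re^{\vartheta\xi_0}|\cP u(\xi_0)|\qquad
\mbox{for all}\ u\in E^u\,,\ \xi_0\leq\xi_*\,.
\]
Define $X$ by $\cP U=\zeta X$. The estimate shows that $X(\xi)$ is invertible for
$\xi\leq\xi_*$, and that $U=(\zeta+O(\re^{\vartheta\xi}))X$. Applying $\cP$ to the
differential equation gives
\[
X_\xi=\big(\A_u+O(\re^{\vartheta\xi})\big)X\,,\qquad\mbox{where}\quad
\A^\infty\zeta=\zeta\A_u\,,\quad{\rm Tr}\,\A_u=\tau\,.
\]
By Liouville's formula, $\re^{-\tau\xi}\det X(\xi)$ converges as $\xi\to-\infty$,
uniformly in the parameters, to a nonzero analytic limit $d_-$.

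The same argument applies to $w(-\xi)$. By (\ref{adjoint}) its limiting matrix is
$\J^{-1}(\A^\infty)^T\J$, which has the same spectrum as $\A^\infty$ and the Riesz
projection $\widetilde\cP=\J^{-1}\cP^T\J$. This proves (i) for $E^s$, and gives
$W=(\eta+O(\re^{-\vartheta\xi}))Y$ with $\re^{\tau\xi}\det Y(\xi)\to d_+\neq0$ as
$\xi\to+\infty$. Since $\bO(\cP v,v')=\bO(v,\widetilde\cP v')$, a vector in the range of
$\cP$ that is $\bO-$orthogonal to the range of $\widetilde\cP$ is orthogonal to all of
$\C^{2n}$, and so is zero. Hence $\det\bO(\zeta,\eta)\neq0$ and
\[
\cN(U,W)=d_-d_+\det\bO(\zeta,\eta)\neq0\,.
\]
Other bases differ from these by constant matrices, so (ii) and (iii) follow.

Finally, the argument for (i), applied to $u(-\xi)$ with weight $-a$, shows that the
solutions of $\cL u=0$ which are $O(\re^{a\xi})$ as $\xi\to+\infty$ form a space of
dimension $2n-m$, independent of the admissible $a$. Decreasing $a$ slightly shows that
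$\bO(u,w)\to0$ as $\xi\to+\infty$ for any such $u$ and any $w\in E^s$. By (\ref{green}),
$\bO(u,w)=0$. The solutions orthogonal to $E^s$ also form a space of dimension $2n-m$,
so the two spaces are equal. This proves (iv).\hfill$\blacksquare$

\end{document}
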